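\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\arrows}{\hookrightarrow}
\newcommand{\n}{\mathbf n}

\title{Circus Tents for Any Number of Colors, and the Ordered Size Ramsey Number of Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Clemen, Heath, and Lavrov proved that among the ordered graphs on $rs+1$ vertices that force a red monotone path with $r$ edges or a blue one with $s$ edges, there is one contained in all the others. We prove this for any number of colors and all path lengths, and we determine exactly when it holds for $k$-uniform hypergraphs. For $k=3$, the setting of the cups-caps theorem, it holds whenever all paths have at least three edges. For $k\ge4$ it fails in every nontrivial case.

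We also allow extra vertices. For $t$ colors and paths with $n$ edges, we find the order of magnitude of the least number of edges needed on any given number of vertices. In particular, the ordered size Ramsey number is $\Theta(n^{2t-1}(\log n)^{1/t})$. Finally, we show that the online version of this number is $\Omega(n^t)$, which is tight up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Szekeres~\cite{ESz} showed that among $rs+1$ distinct numbers in a row, some $r+1$ increase or some $s+1$ decrease. They also showed that among $\binom{r+s}{r}+1$ points in general position in the plane, some $r+2$ form a cup or some $s+2$ form a cap. Both facts follow from Ramsey theorems for monotone paths (see~\cite{FPSS,MS}).

An \emph{ordered $k$-graph} is a $k$-uniform hypergraph with linearly ordered vertices, usually $[M]=\{1,\dots,M\}$. The complete one is $K_M^{(k)}$, or $K_M$ if $k=2$. A \emph{monotone path} with $n$ edges has vertices $v_1<\dots<v_{n+k-1}$ and edges $\{v_i,\dots,v_{i+k-1}\}$ for $i\in[n]$. For $k=2$ we call it $P_n$. Given $\n=(n_1,\dots,n_t)$, we write $H\arrows\n$ if every $t$-coloring of the edges of $H$ has, for some $i$, a monotone path with $n_i$ edges in color $i$. Let $R_k(\n)$ be the least $M$ with $K^{(k)}_M\arrows\n$.

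These numbers are described by posets. Let $Q_\n=[n_1]\times\dots\times[n_t]$, ordered coordinatewise. For a finite poset $Q$, let $J(Q)$ be the set of its \emph{ideals} (downward closed subsets), ordered by inclusion. By Moshkovitz and Shapira~\cite{MS}, in the form given by Milans, Stolee, and West~\cite{MSW},
\[
R_k(\n)=|J^{k-2}(Q_\n)|+1 .
\]

Balogh, Clemen, Heath, and Lavrov determined which edges of the complete graph are needed when $k=t=2$. Their answer is an explicit graph $CT(r,s)$, the \emph{circus tent}.

\begin{theorem}[\cite{BCHL}]\label{thm:old}
The ordered graphs $G$ on $[rs+1]$ with $G\arrows(r,s)$ are precisely those containing $CT(r,s)$.
\end{theorem}

We say that $(k,\n)$ \emph{has a tent} $T$ if the $k$-graphs $H$ on $[R_k(\n)]$ with $H\arrows\n$ are precisely those containing $T$, a fixed $k$-graph on the same vertices. Our main results decide for every $k$ and $\n$ whether there is a tent, and describe it when there is.

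\begin{defi}\label{def:tent}
For an element $x$ of a finite poset, let
\[
\lambda(x)=|\{y:y\le x\}|,\qquad \rho(x)=2+|\{y:y\not\ge x\}|,\qquad I(x)=\{\lambda(x),\dots,\rho(x)\}.
\]
\begin{itemize}
\item The graph $CT_2(Q)$ on $[|Q|+1]$ is the union of the cliques on the intervals $I(x)$, $x\in Q$.
\item The $3$-graph $CT_3(Q)$ on $[|J(Q)|+1]$ consists of the triples $a<b<c$ for which there are ideals $X\subset Y$ with $|Y\setminus X|=1$, $a,b\in I(X)$, and $b,c\in I(Y)$. Here the intervals are computed in $J(Q)$.
\end{itemize}
\end{defi}

In $Q_\n$, the interval $I(x)$ runs from $\prod x_i$ to $\prod n_i+2-\prod(n_i+1-x_i)$. For example, $\n=(2,2,2)$ gives the cliques on $[1,2]$, $[2,6]$, $[4,8]$, and $[8,9]$. The cliques that define $CT(r,s)$ in~\cite{BCHL} are those given by the boundary points of $[r]\times[s]$.

\begin{theorem}\label{thm:graphs}
For all positive integers $t,n_1,\dots,n_t$, an ordered graph $G$ on $[n_1\cdots n_t+1]$ satisfies $G\arrows\n$ if and only if it contains $CT_2(Q_\n)$.
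\end{theorem}

For hypergraphs we may assume that $t\ge2$ and that every $n_i\ge2$. Indeed, a color with $n_i=1$ can be dropped, and with one color the tent is the path itself. Write $\n[i\to h]$ for $\n$ with $n_i$ replaced by $h$.

\begin{theorem}\label{thm:hyper}
Let $t\ge2$ and $n_1,\dots,n_t\ge2$.
\begin{enumerate}[label=(\alph*)]
\item The pair $(3,\n)$ has a tent if and only if
\begin{equation}\label{eq:star}
\text{for every $i$ there is a $j$ with $n_j\ge3$ and } R_3(\n[i\to1])\le R_3(\n[j\to2]). \tag{$*$}
\end{equation}
In that case the tent is $CT_3(Q_\n)$.
\item If $k\ge4$, then $(k,\n)$ has no tent.
\end{enumerate}
\end{theorem}

If all $n_i\ge3$, then \eqref{eq:star} holds with $j=i$. For $\n=(2,s)$ it holds exactly when $s\in\{3,4,5\}$. In particular, for $r,s\ge3$ the cup or cap of Erd\H{o}s and Szekeres can be chosen with all its consecutive triples in $CT_3([r]\times[s])$, where the points are numbered from left to right.

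We next remove the restriction on the number of vertices, and ask how many edges a graph then needs. Let $\tilde r_m(P_n;t)$ be the least number of edges in an ordered graph $G$ on $n^t+m$ vertices with $G\arrows(n,\dots,n)$, where there are $t$ colors. The minimum over all $m$ is the \emph{ordered size Ramsey number} $\tilde r(P_n;t)$. The best earlier bounds that we know of are the following. The lower bound is due to Fox, Pach, Sudakov, and Suk, and the upper bound to Balogh, Clemen, Heath, and Lavrov, who asked for the true order of growth.

\begin{theorem}[\cite{FPSS,BCHLsize}]
For fixed $t\ge2$, we have $\Omega(n^{2t-1})\le\tilde r(P_n;t)\le O(n^{2t-1}(\log n)^3)$.
\end{theorem}

Neither bound is tight. We find the order of magnitude for every number of vertices.

\begin{theorem}\label{thm:size}
Fix $t\ge2$. Uniformly in $n\ge2$ and $m\ge1$,
\[
\tilde r_m(P_n;t)=\Theta\left(\min\left\{n^{2t},\ \Big(1+\frac{n^t}{m}\Big)\,n^{2t-1}(\log n)^{1/t}\right\}\right).
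\]
Hence $\tilde r(P_n;t)=\Theta(n^{2t-1}(\log n)^{1/t})$. For two colors this is $\Theta(n^3\sqrt{\log n})$.
\end{theorem}

In the online version, Builder draws edges on $\mathbb N$ one at a time and Painter colors each at once. Let $r_o(\n)$ be the number of edges Builder needs to force a $P_{n_i}$ in some color $i$. For equal lengths, P\'erez-Gim\'enez, Pra\l{}at, and West~\cite{PPW} proved the lower bound $n^{t-1}/(3\sqrt t)$. A Builder who must work from left to right needs $\Theta(n^t\log n)$ edges for fixed $t\ge2$~\cite{FPSS}, and this gives an upper bound on $r_o(n,\dots,n)$. The authors of~\cite{BCHL} proved $r_o(n,n)=\Omega(n\log n)$ and asked whether $n\log n$ or $n^2\log n$ is nearer the correct value. It is the latter.

\begin{theorem}\label{thm:online}
For every $\n=(n_1,\dots,n_t)$, we have $r_o(\n)\ge n_1\cdots n_t/(6\cdot4^t)$.
\end{theorem}

Section~\ref{sec:size} replaces colorings by poset labelings and proves Theorems~\ref{thm:size} and~\ref{thm:online}. Theorem~\ref{thm:graphs} is proved in Section~\ref{sec:graphs} and Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper}. From Section~\ref{sec:size}, these two proofs need only Subsection~\ref{sub:labelings}.

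\section{Ordered Size Ramsey Numbers of Paths}\label{sec:size}

\subsection{Labelings}\label{sub:labelings}

For a set $e$ of vertices, let $e^-$ be $e$ without its last vertex, and let $e^+$ be $e$ without its first vertex. A \emph{$Q$-labeling} of an ordered $k$-graph is a map $f$ from the $(k-1)$-sets of vertices to $Q$ such that $f(e^-)\not\ge f(e^+)$ for every edge $e$. For graphs, this means that $f(v)\not\ge f(w)$ for every edge $vw$ with $v<w$. The next lemma is standard, and its idea goes back to Seidenberg~\cite{Sei}. We use it without further mention.

\begin{lemma}
We have $H\arrows\n$ if and only if $H$ has no $Q_\n$-labeling.
\end{lemma}
\begin{proof}
Given a coloring with none of the required paths, let $f(\sigma)_i-1$ be the largest number of edges in a monotone path of color $i$ whose last $k-1$ vertices form $\sigma$. Then $f(e^-)_i<f(e^+)_i$ for each edge $e$ of color $i$. Conversely, given a labeling $f$, color $e$ by some $i$ with $f(e^-)_i<f(e^+)_i$. A path of color $i$ then has fewer than $n_i$ edges.
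\end{proof}

A set $\Gamma\subseteq Q$ is \emph{convex} if $x\le y\le z$ and $x,z\in\Gamma$ imply $y\in\Gamma$. The following lemma extends the construction in~\cite{BCHL} that uses one label twice.

\begin{lemma}\label{lem:insert}
Let $\Gamma\subseteq Q$ be convex. Let $D$ and $U$ be the sets of elements outside $\Gamma$ that lie below, respectively above, some element of $\Gamma$. Let $G$ be a graph on $[|Q|+m]$, and let $W$ be a set of $|\Gamma|+m$ vertices in $[\,|D|+1,\ |Q|+m-|U|\,]$. Then every $\Gamma$-labeling of $G[W]$ extends to a $Q$-labeling of $G$.
\end{lemma}
\begin{proof}
By convexity, $D$ is downward closed, $U$ is upward closed, and $D\cap U=\emptyset$. So $Q\setminus\Gamma$ has a linear extension that begins with $D$ and ends with $U$. Assign it, in order, to the vertices outside $W$. The labels in $D$ then precede $W$, and the labels in $U$ follow $W$, so every edge satisfies the labeling condition.
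\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:size}}

In this subsection and the next, constants may depend on $t$. We assume that $n$ is large, since for bounded $n$ both sides in Theorem~\ref{thm:size} lie between positive constants. Put
\[
N=n^t,\qquad B=n^{t-1}(\ln n)^{1/t}.
\]
The order of magnitude claimed is then $\min\{N^2,(1+N/m)NB\}$.

\begin{lemma}\label{lem:grid}
Let $C_1=2\cdot4^t$ and let $h$ be a positive integer. If $Z\subseteq[n]^t$ and $|Z|>C_1n^{t-1}h^{1/t}$, then $Z$ has subsets $Z_1,Z_2$ of size $h$ with $x\ge y$ for all $x\in Z_1$ and $y\in Z_2$.
\end{lemma}
\begin{proof}
Let $w=\lceil h^{1/t}\rceil$. Then $w\le2h^{1/t}$, and the hypothesis forces $w\le n$. Classify the points of $Z$ by the numbers $\lfloor(x_i-x_t)/w\rfloor$ for $i<t$. There are at most $(4n/w)^{t-1}$ classes, so some class has more than $4w^t$ points. Sort it by the last coordinate, and let $Z_2$ and $Z_1$ be its first $h$ and last $h$ points.

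Let $x\in Z_1$ and $y\in Z_2$. More than $w^t$ points of the class lie between them in the sorted order, and each value of the last coordinate occurs at most $w^{t-1}$ times in the class. Hence $x_t-y_t\ge w$, and so $x_i-y_i>x_t-y_t-w\ge0$ for all $i<t$.
\end{proof}

The graph $K_{N+1}$ has $O(N^2)$ edges, and we may always add isolated vertices. It therefore suffices to take $m\le N$ and find a graph on $M=N+m$ vertices with $O(N^2B/m)$ edges and no $[n]^t$-labeling. As in~\cite{EGS,BCHLsize}, we use a random graph at each dyadic scale. Lemma~\ref{lem:grid} lets the number of edges decrease geometrically with the scale.

Let $\ell=\lceil28C_1NB/m\rceil$. For $j\ge0$, cut $[M]$ into consecutive \emph{$j$-blocks} of length $2^j\ell$, the last possibly shorter. Two $j$-blocks are \emph{siblings} if they lie in the same $(j+1)$-block. There are at most $M/(2^j\ell)$ pairs of sibling $j$-blocks. Set
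\[
h_j=\lceil2^{3j/2}\ln n\rceil,\qquad p_j=\min\{1,(2t+4)2^{-3j/2}\}.
\]
Make every $0$-block a clique. Between sibling $j$-blocks, place a bipartite graph with at most $2p_j(2^j\ell)^2$ edges in which any two $h_j$-sets on opposite sides are joined by an edge. If $p_j=1$, the complete bipartite graph will do. Otherwise take each edge with probability $p_j$. The edge bound fails with probability at most $1/2$, and the second property fails with probability at most $M^{2h_j}\exp(-p_jh_j^2)\le n^{-2h_j}<1/2$. The resulting graph has at most
\[
M\ell+2M\ell\sum_{j\ge0}2^jp_j=O(M\ell)=O(N^2B/m)
\]
edges.

Suppose it has an $[n]^t$-labeling $f$. For sibling $j$-blocks $A$ and $A'$, with $A$ on the left, we have
\[
|f(A)\cap f(A')|\le C_1n^{t-1}h_j^{1/t}\le2C_12^{3j/4}B.
\]
Otherwise, apply Lemma~\ref{lem:grid} to $f(A)\cap f(A')$. Some edge joins a vertex of $A$ labeled in $Z_1$ to a vertex of $A'$ labeled in $Z_2$, which is not allowed.

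The map $f$ is injective on each $0$-block. Merging siblings one scale at a time, we find that the number of distinct labels is at least
\[
M-\sum_{j\ge0}\frac{M}{2^j\ell}\cdot2C_12^{3j/4}B>M-\frac{14C_1MB}{\ell}\ge M-m=N.
\]
This is impossible, which proves the upper bound.\qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:size}}

The lower bound in~\cite{BCHLsize} labels the classes of a proper coloring by the points of an antichain. We use an antichain of small cubes instead, which allows each class to have small components. Call a vertex set \emph{$h$-scattered} if every component of the subgraph it induces has at most $h$ vertices. The next proof uses a pigeonhole argument on neighborhoods, familiar from the Erd\H{o}s--Stone theorem~\cite{ESt}.

\begin{lemma}\label{lem:scatter}
Let $h$ be a positive integer and let $s\ge8h\mathrm e^{2h}$. The vertices of a graph with at most $s^2$ edges can be partitioned into at most $120s/h$ sets that are $h$-scattered.
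\end{lemma}
\begin{proof}
We first show that if such a graph has $\alpha s$ vertices, where $1<\alpha\le2h$, then it has an $h$-scattered set of size at least $\alpha^{3/2}h/32$.

The set $V'$ of vertices of degree at most $4s/\alpha$ has size at least $\alpha s/2$. Let $X$ be a largest $h$-scattered subset of $V'$, and suppose that $|X|<\alpha^{3/2}h/32$. Then $|V'\setminus X|\ge\alpha s/4$, so the vertices of $V'\setminus X$ have on average at most $16|X|/\alpha^2\le h/(2\sqrt\alpha)$ neighbors in $X$. At least $\alpha s/8\ge h\mathrm e^{2h}$ of them therefore have at most $a=h/\sqrt\alpha$ neighbors in $X$. The number of subsets of $X$ of size at most $a$ is at most
\[
\alpha^{2a}(1+\alpha^{-2})^{|X|}\le\exp\Big(\frac{2h\ln\alpha}{\sqrt\alpha}+\frac h{32}\Big)\le\mathrm e^{2h}.
\]
So some $h$ vertices of $V'\setminus X$ have the same neighborhood $X_0$ in $X$, with $|X_0|\le a<h$. Replacing $X_0$ by these vertices gives a larger $h$-scattered subset of $V'$, a contradiction.

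Now we build the partition. The vertices of degree at most $s/h$ split into at most $s/h+1$ independent sets, and at most $2hs$ vertices remain. While more than $s$ remain, remove a largest $h$-scattered set. At most $32\cdot2^{-i/2}s/h+1$ removals take place while the number of remaining vertices is in $(2^is,2^{i+1}s]$. This makes at most $110s/h+2h$ removals in all. Split the rest into at most $s/h+1$ sets of size at most $h$. The total is at most $112s/h+2h+2\le120s/h$.
\end{proof}

\begin{lemma}\label{lem:compress}
There are constants $C_2,\delta>0$ with the following property. If $B\le\mu\le\delta N$, then there is a convex set $\Gamma\subseteq[\lfloor n/3\rfloor]^t$ with $|\Gamma|\le C_2\mu$ such that every ordered graph with at most $\mu B$ edges has a $\Gamma$-labeling.
\end{lemma}
\begin{proof}
Let $w=\lfloor(\frac14\ln n)^{1/t}\rfloor$, $h=w^t$, and $q=\lfloor n/(3w)\rfloor=\Theta(N/B)$. Cut $[qw]^t$ into cubes of side $w$, indexed by $[q]^t$. \emph{Layer $i$} is the union of the cubes whose indices have coordinate sum $i$. Points in different cubes of one layer are incomparable, and no point lies above a point of a higher layer. Each layer has at most $q^{t-1}h\le B$ points. If $q/2<i\le q$, then layer $i$ has at least $\kappa=\lfloor q/(2t)\rfloor^{t-1}$ cubes.

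Put $s=\kappa h/120=\Theta(B)$, and note that $8h\mathrm e^{2h}\le2\sqrt n\ln n\le s$. Put $j=\lfloor\mu B/s^2\rfloor+1=O(\mu/B)$. If $\delta$ is small, then $j\le q/2$. Let $\Gamma$ be the union of the first $j$ layers with $i>q/2$. It is convex and has $O(\mu)$ points.

Given a graph with at most $\mu B$ edges, cut its vertex set from left to right into intervals, each as long as possible subject to spanning at most $s^2$ edges. Every interval but the last contains the left ends of more than $s^2$ edges, so there are at most $j$ intervals. Assign them, in order, to the layers of $\Gamma$. By Lemma~\ref{lem:scatter}, each interval splits into at most $\kappa$ sets that are $h$-scattered. Give each set its own cube in the assigned layer. Label each component of the set, from left to right, by an initial segment of a linear extension of that cube. By the properties of layers, this is a $\Gamma$-labeling.
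\end{proof}

Let $G$ be a graph on $[N+m]$ with no $[n]^t$-labeling. Lemma~\ref{lem:compress} with $\mu=\delta N$ gives $|E(G)|>\delta NB$, which is enough when $m\ge\delta N$.

If $m<\delta N$, take $\mu=\max\{m,B\}$. Translate the set $\Gamma$ of Lemma~\ref{lem:compress} by $n-\lfloor n/3\rfloor$ in the second coordinate. In Lemma~\ref{lem:insert}, the first coordinate then shows that $|D|\le N/3$, and the second that $|U|\le N/3$. The interval in that lemma thus has at least $N/3$ vertices, and it always has at least $|\Gamma|+m$. Let $W$ be a uniformly random subset of it of size $|\Gamma|+m\le(C_2+1)\mu$. By Lemma~\ref{lem:insert}, $G[W]$ never has a $\Gamma$-labeling. Therefore
\[
\mu B<\mathbb E\,|E(G[W])|\le|E(G)|\Big(\frac{3(C_2+1)\mu}{N}\Big)^2 .
\]
So $|E(G)|=\Omega(N^2B/\mu)=\Omega(\min\{N^2,N^2B/m\})$, and Theorem~\ref{thm:size} follows.\qed

\subsection{Proof of Theorem~\ref{thm:online}}

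As in~\cite{BCHL}, Painter's colors come from comparing values attached to the vertices. Builder can choose positions adaptively, and we bound his gain from this by counting binary search trees.

Assume that $n_t$ is the largest length, and let $Q=[n_1]\times\dots\times[n_{t-1}]$ and $L=n_t+1$. Fix a deterministic strategy with which Builder wins in at most $m$ moves. Number the vertices in the order in which he first uses them, breaking ties from left to right. Painter takes independent uniform elements $\xi_1,\dots,\xi_{2m}$ of $Q$ and gives the value $\xi_j$ to the $j$th vertex. She colors an edge by the first coordinate in which the value increases from its left end to its right end, and by $t$ if there is none.

No color $i<t$ can contain $P_{n_i}$. So there is always a set $T\subseteq[2m]$ of size $L$ that is \emph{successful}: its vertices all appear, and their values weakly decrease in $Q$ from left to right.

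Fix $T$ and the values $\xi_j$ for $j\notin T$. Encode each choice of $(\xi_j)_{j\in T}$ that makes $T$ successful by two objects:
\begin{itemize}
\item the list of values of $T$ from left to right, for which there are $\prod_{i<t}\binom{L+n_i-1}{L}\le4^{(t-1)L}$ possibilities;
\item the shape of the binary search tree obtained by inserting the positions of these vertices in order of appearance, for which there are at most $4^L$ possibilities.
\end{itemize}
The encoding is injective. To decode, write the list on the nodes of the tree from left to right, and replay the game. When the $j$th vertex appears, its position is determined by $\xi_1,\dots,\xi_{j-1}$. If $j\in T$, inserting this position into the tree built so far identifies its node, and hence $\xi_j$.

Thus $T$ is successful with probability at most $(4^t/|Q|)^L$, and
\[
1\le\binom{2m}{L}\Big(\frac{4^t}{|Q|}\Big)^L\le\Big(\frac{2\mathrm e\,4^tm}{L|Q|}\Big)^L .
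\]
This gives $m\ge n_1\cdots n_t/(6\cdot4^t)$.\qed

\section{The Multicolor Circus Tent Theorem}\label{sec:graphs}

We prove Theorem~\ref{thm:graphs} in a more general form. If $Q$ is any poset with $N\ge1$ elements, then a graph on $[N+1]$ has no $Q$-labeling if and only if it contains $CT_2(Q)$. Note that $\lambda$ and $\rho$ are strictly increasing on $Q$, and that $|I(x)|-2$ is the number of elements incomparable to $x$.

\subsection{The tent is necessary}

Part (a) of the next lemma shows that a graph missing an edge of $CT_2(Q)$ has a labeling. Part (b) is used in Section~\ref{sec:hyper}.

\begin{lemma}\label{lem:pair}
Let $1\le a<b\le N+1$.
\begin{enumerate}[label=(\alph*)]
\item If $a,b\in I(x)$, then $K_{N+1}-ab$ has a $Q$-labeling with $f(a)=f(b)=x$.
\item In every $Q$-labeling of $K_{N+1}-ab$, the vertices $a$ and $b$ have the same label $x$. Every other label occurs exactly once, those below $x$ before $a$ and those above $x$ after $b$. In particular, $a,b\in I(x)$.
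\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{lem:insert} with $\Gamma=\{x\}$, $m=1$, and $W=\{a,b\}$. For (b), note that deleting either $a$ or $b$ leaves a clique on $N$ vertices, which the labeling maps bijectively to $Q$. So $a$ and $b$ have the same label. The edges at $a$ and $b$ give the remaining assertions.
\end{proof}

\subsection{The tent is sufficient}

Like the Builder strategy in~\cite{BCHL}, our argument moves from left to right and joins each new vertex to a set of active vertices. We choose them so that the edges used lie in the tent automatically.

A \emph{listing} of length $b-1$ is a sequence $g(1),\dots,g(b-1)$ of distinct elements of $Q$ in which every initial segment forms an ideal. An index $a$ is \emph{active} if $g(a)$ is maximal among the listed elements. If $x$ is listed, then the largest $a$ with $g(a)\ge x$ is active. Moreover,
\begin{equation}\label{eq:active}
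\text{if $a$ is active in a listing of length $b-1$, then } [a,b]\subseteq I(g(a)).
\end{equation}
Indeed, all elements below $g(a)$ precede it, so $\lambda(g(a))\le a$. None of the other $b-2$ listed elements lies above $g(a)$, so $\rho(g(a))\ge b$.

\begin{lemma}
The graph $CT_2(Q)$ has no $Q$-labeling.
\end{lemma}
\begin{proof}
Suppose that $f$ is a labeling. We construct a listing of length $N+1$ with $g(v)\le f(v)$ for all $v$, which is impossible because $|Q|=N$.

Suppose $g(1),\dots,g(b-1)$ are chosen, where $b\le N+1$. If $f(b)$ is listed, take an active $a$ with $g(a)\ge f(b)$. Then $ab$ is an edge by \eqref{eq:active}, and $f(a)\ge g(a)\ge f(b)$, a contradiction. So $f(b)$ is not listed, and we let $g(b)$ be a minimal unlisted element with $g(b)\le f(b)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:graphs}.

\section{The Circus Tent Theorem for Hypergraphs}\label{sec:hyper}

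We write $X+y$ for $X\cup\{y\}$ when $y\notin X$, and $X-y$ for $X\setminus\{y\}$ when $y\in X$.

\subsection{The tent is necessary}

We first apply the passage from labels to ideals of~\cite{MS,MSW} to a hypergraph with one missing edge.

\begin{lemma}\label{lem:down}
Let $j\ge3$, and let $f$ be a $Q$-labeling of $K_M^{(j)}-e$. For a $(j-2)$-set $\tau$, let $F(\tau)$ be the ideal generated by the labels $f(\sigma)$ with $\sigma^+=\tau$. Define $F'$ in the same way, but omit $\sigma=e^-$. Then
\[
f(\sigma)\in F(\sigma^+)\setminus F(\sigma^-)\ \text{ for }\sigma\ne e^+,\qquad
f(\sigma)\in F'(\sigma^+)\setminus F'(\sigma^-)\ \text{ for }\sigma\ne e^-.
\]
Thus $F$ is a $J(Q)$-labeling of $K_M^{(j-1)}-e^+$, and $F'$ is a $J(Q)$-labeling of $K_M^{(j-1)}-e^-$. They agree except possibly at $\tau=(e^-)^+$, where $F'(\tau)\subseteq F(\tau)$.
\end{lemma}
\begin{proof}
If $f(\sigma')\ge f(\sigma)$ and $(\sigma')^+=\sigma^-$, then $\sigma'\cup\sigma$ is not an edge. Hence $\sigma'=e^-$ and $\sigma=e^+$. All the assertions follow from this and the definitions.
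\end{proof}

\begin{lemma}\label{lem:triple}
Let $Q$ be a finite poset, $N=|J(Q)|$, and $1\le a<b<c\le N+1$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ and $Y=X+y$ are ideals with $a,b\in I(X)$ and $b,c\in I(Y)$, then $K^{(3)}_{N+1}-abc$ has a $Q$-labeling with $f(bc)=y$.
\item Let $f$ be any $Q$-labeling of $K^{(3)}_{N+1}-abc$, and let $X=F(a)$ and $Y=F(b)$, with $F$ as in Lemma~\ref{lem:down}. Then $Y=X+y$ with $y=f(ab)=f(bc)$, and $a,b\in I(X)$ and $b,c\in I(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are $\lambda(Y)-1\le b-1$ ideals properly contained in $Y$. They are among the $\rho(X)-1\ge b-1$ ideals that do not properly contain $X$. Both families are downward closed in $J(Q)$, so some downward closed family $S$ of size $b-1$ lies between them. Then $X$ is maximal in $S$, and $Y$ is minimal in $J(Q)\setminus S$.

Since $a\ge\lambda(X)$, we can place a linear extension of $S$ on $[1,b-1]$ with $X$ at $a$. Since $c\le\rho(Y)$, we can place a linear extension of $J(Q)\setminus S$ on $[b+1,N+1]$ with $Y$ at $c$. Let $g(v)$ be the ideal placed at $v$. Put $f(ab)=f(bc)=y$, and for the other pairs choose
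\[
f(vb)\in X\setminus g(v),\qquad f(bw)\in g(w)\setminus Y,\qquad f(vw)\in g(w)\setminus g(v)\quad(v,w\ne b).
\]
Here pairs are written in increasing order, and all these sets are nonempty.

For $v\ne b$, the labels of pairs ending at $v$ lie in $g(v)$, and those of pairs starting at $v$ do not. So every triple with middle vertex $v$ satisfies the labeling condition. For a triple other than $abc$ with middle vertex $b$, one of $X$ and $Y$ separates its two labels in the same way.

(b) Apply Lemma~\ref{lem:pair}(b) to $F$ and to $F'$. It gives $F(c)=Y$ and $b,c\in I(Y)$, as well as $F'(b)=X$ and $a,b\in I(X)$. Hence $X\subseteq Y$, and Lemma~\ref{lem:down} shows that $f(ab)$ and $f(bc)$ lie in $Y\setminus X$. An ideal strictly between $X$ and $Y$ would be $F(v)=F'(v)$ for a unique $v\ne b$. Lemma~\ref{lem:pair}(b) would then give $v<b$ from $F$ and $v>b$ from $F'$. So $|Y\setminus X|=1$.
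\end{proof}

By part (a), every $3$-graph $H$ on $[R_3(\n)]$ with $H\arrows\n$ contains $CT_3(Q_\n)$.

\subsection{The tent is sufficient}

Let $Q=Q_\n$, where $\n$ satisfies the hypotheses of Theorem~\ref{thm:hyper} and \eqref{eq:star}, and let $N=|J(Q)|$. We use two claims, which are proved in Subsection~\ref{sub:claims}. The first selects the next term of a listing. The second shows that the condition $X\subset Y$ can be dropped from Definition~\ref{def:tent}.

\begin{claim}\label{claim:select}
Let $g$ be a listing in $J(Q)$, and let $p_a\in Q\setminus g(a)$ be given for every active $a$. Then there is a minimal unlisted ideal $Y$ with the following property. For every maximal element $y$ of $Y$, there are active indices $a'\le a$ with $Y\setminus g(a')=\{y\}$ and $y\le p_a$.
\end{claim}

\begin{claim}\label{claim:slide}
Let $X$ and $Y$ be ideals of $Q$ with $|Y\setminus X|=1$. If $a<b<c$, $a,b\in I(X)$, and $b,c\in I(Y)$, then $abc$ is an edge of $CT_3(Q)$.
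\end{claim}

\begin{lemma}
The $3$-graph $CT_3(Q)$ has no $Q$-labeling.
\end{lemma}
\begin{proof}
Suppose that $f$ is a labeling. We reach a contradiction by constructing a listing $g$ of length $N+1$ in $J(Q)$ such that
\begin{equation}\label{eq:inv}
f(vw)\notin g(v)\qquad\text{whenever }v<w\le\rho(g(v)).
\end{equation}
Suppose $g(1),\dots,g(b-1)$ are chosen, where $b\le N+1$. By \eqref{eq:active} and \eqref{eq:inv}, we have $f(ab)\notin g(a)$ for each active $a$. Apply Claim~\ref{claim:select} with $p_a=f(ab)$, and put $g(b)=Y$. This extends the listing, so $\lambda(Y)\le b$.

To check \eqref{eq:inv}, suppose that $b<c\le\rho(Y)$ and $f(bc)\in Y$. Take a maximal element $y$ of $Y$ with $y\ge f(bc)$, and take $a'\le a$ from Claim~\ref{claim:select}. We have $b,c\in I(Y)$, and $a,b\in I(g(a'))$ by \eqref{eq:active}. So $abc$ is an edge by Claim~\ref{claim:slide}. But $f(ab)\ge y\ge f(bc)$, a contradiction.
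\end{proof}

Thus $CT_3(Q_\n)$ is a tent whenever \eqref{eq:star} holds.

\subsection{There is no tent in the remaining cases}\label{sub:none}

Let $M=R_k(\n)$, and suppose that $(k,\n)$ has a tent $T$. Then $T$ has no $Q_\n$-labeling, while $K^{(k)}_M-e$ has one for every edge $e$ of $T$. We find a set $\tau$ that must form the last vertices of some edge of $T$, and then show that it cannot.

Call an element of a poset \emph{loose} if it is incomparable to some element. If $X$ and $Y$ are incomparable ideals, then every element of $X\setminus Y$ is incomparable to every element of $Y\setminus X$. Hence a loose ideal $Y$ contains a loose element. Taking $y$ minimal in $X\setminus Y$, we also get a loose $y$ for which $Y+y$ is an ideal.

\begin{lemma}\label{lem:up}
Let $\tau$ be a $j$-subset of $[M]$, where $2\le j\le k$. Suppose that $K_M^{(j)}-\tau$ has a $J^{k-j}(Q_\n)$-labeling in which $\tau^+$ has a loose label. Then some edge of $T$ ends in $\tau$.
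\end{lemma}
\begin{proof}
Let $H_i$ consist of the $i$-sets that do not end in $\tau$. We show for $i=j,\dots,k$ that $H_i$ has a $J^{k-i}(Q_\n)$-labeling in which $\sigma^+$ has a loose label for every $i$-set $\sigma$ ending in $\tau$. The case $i=j$ is the hypothesis, and the case $i=k$ gives $T\not\subseteq H_k$.

Let $F$ be such a labeling of $H_i$, where $i<k$. For $\sigma\in H_i$, choose $f(\sigma)\in F(\sigma^+)\setminus F(\sigma^-)$. For any other $i$-set $\sigma$, let $f(\sigma)$ be a loose element of $F(\sigma^+)$. If $e\in H_{i+1}$, then $e^+\in H_i$, so the ideal $F((e^-)^+)$ contains $f(e^-)$ but not $f(e^+)$. If $e$ ends in $\tau$, then so does $e^+$, and $f(e^+)$ is loose. So $f$ is the required labeling of $H_{i+1}$.
\end{proof}

For $2\le h\le n_i$, let $A_i^h$ be the ideal of $Q_\n$ formed by the first $h$ points of the $i$th axis. The ideals not containing $A_i^h$ are the ideals of $Q_{\n[i\to h-1]}$. Therefore
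\begin{equation}\label{eq:axis}
I(A_i^h)=[\,h+1,\ R_3(\n[i\to h-1])+1\,].
\end{equation}

\textbf{Case 1:} $k=3$, and \eqref{eq:star} fails for some $i$.

The ideal $A_i^2$ is loose because $t\ge2$, so $c=\rho(A_i^2)\ge5$. By Lemmas~\ref{lem:pair}(a) and~\ref{lem:up}, some edge of $T$ ends in $\{4,c\}$. Lemma~\ref{lem:triple}(b) gives ideals $X$ and $Y=X+y$ with $4\in I(X)$ and $4,c\in I(Y)$. From $\rho(X)\ge4$ we get $|X|\ge2$. Then $\lambda(Y)\le4$ forces $Y$ to be a chain with three elements, so $Y=A_j^3$ for some $j$ with $n_j\ge3$. Now $\rho(A_i^2)=c\le\rho(A_j^3)$. By \eqref{eq:axis}, this contradicts the choice of $i$.

\textbf{Case 2:} $k\ge4$.

Let $Q=J^{k-3}(Q_\n)$, so that $M=|J(Q)|+1$. Choose $Y\in J(Q)$ so that $I(Y)=[b,c]$ is as long as possible and, subject to this, $b$ is as small as possible. Every poset embeds in its poset of ideals, so $J(Q)$ is not a chain, and $Y$ is loose. Take a loose $y$ such that $Y+y$ is an ideal, and let $d=c+1$. Only two ideals inside $Y+y$ contain $Y$, so $\lambda(Y+y)\le\rho(Y)<\rho(Y+y)$. Thus $c,d\in I(Y+y)$.

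By Lemmas~\ref{lem:triple}(a) and~\ref{lem:up}, some edge of $T$ ends in $bcd$. Let $abcd$ be its last four vertices. After $k-4$ applications of Lemma~\ref{lem:down}, we have a $J^{k-4}(Q_\n)$-labeling of $K_M^{(4)}-abcd$. One more application gives $Q$-labelings $f$ of $K_M^{(3)}-bcd$ and $f'$ of $K_M^{(3)}-abc$. They agree away from $bc$, and $x=f'(bc)$ and $z=f(bc)$ satisfy $x\le z$.

Let $W$ be the ideal generated by the labels $f(vb)=f'(vb)$ with $v<b$. Lemma~\ref{lem:triple}(b) for $f'$ shows that $x\in W$ and that $W-x$ is an ideal. The same lemma for $f$ shows that $z\notin W$, that $W+z$ is an ideal, and that $b,c\in I(W)$. Hence $x<z$ and $I(W)=[b,c]$.

Since $x<z$, deleting $z$ maps the ideals inside $W+z$ that contain $z$ injectively to the ideals inside $W$ that contain $x$. Likewise, adding $x$ maps the ideals that contain $W-x$ but not $x$ injectively to the ideals that contain $W$ but not $z$. Therefore
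\[
\lambda(W+z)-\lambda(W)\le\lambda(W)-\lambda(W-x),\qquad
\rho(W)-\rho(W-x)\le\rho(W+z)-\rho(W).
\]
Together these give $|I(W-x)|+|I(W+z)|\ge2|I(W)|$. So $I(W-x)$ also has the greatest possible length. It starts before $b$, which contradicts the choice of $Y$.

This proves Theorem~\ref{thm:hyper}, apart from the two claims.

\subsection{Proofs of the two claims}\label{sub:claims}

\begin{proof}[Proof of Claim~\ref{claim:select}]
Start with $Y_0=\emptyset$. As long as $Y_{j-1}$ is listed, let $a_j$ be the largest index with $Y_{j-1}\subseteq g(a_j)$. This index is active, and $p_{a_j}\notin Y_{j-1}$. Choose a minimal element $y_j$ of $Q\setminus Y_{j-1}$ with $y_j\le p_{a_j}$, and put $Y_j=Y_{j-1}+y_j$. The process stops at an unlisted ideal $Y_m$.

Now examine $y_m,\dots,y_1$ in this order, deleting each from the current set whenever the result is an unlisted ideal. Let $Y$ be the final set. It is an unlisted ideal.

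Let $y_j$ be a maximal element of $Y$. Deleting $y_j$ at its turn would have produced $Z=Y_{j-1}\cup(Y-y_j)$, which is a union of two ideals. As $y_j$ was kept, $Z$ is listed. Take an active $a'$ with $Z\subseteq g(a')$. Then $a'\le a_j$, because $Y_{j-1}\subseteq Z$. Also $Y-y_j\subseteq g(a')$, while $Y\not\subseteq g(a')$ since $Y$ is unlisted. So $a'$ and $a=a_j$ are as required. In particular, $Y-y_j$ is listed for every maximal $y_j$, so $Y$ is a minimal unlisted ideal.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:slide}]
We say that a pair of ideals \emph{certifies} $abc$ if it satisfies the conditions in Definition~\ref{def:tent}.

Let $Y\setminus X=\{y\}$. Among the ideals $Z$ with $X\cap Y\subseteq Z\subseteq X$ and $\lambda(Z+y)\le b$, choose a maximal one. There is one, since $X\cap Y$ qualifies. We have $\lambda(Z)\le a$ and $c\le\rho(Z+y)$. So if $b\le\rho(Z)$, then $(Z,Z+y)$ certifies $abc$.

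Otherwise $Z\ne X$. Let $z$ be a minimal element of $X\setminus Z$. Exactly four ideals inside $Z+y+z$ contain $Z$. Together with the maximality of $Z$, this gives
\[
\rho(Z)<b<\lambda(Z+y+z)\le(\rho(Z)-2)+4 .
\]
The last inequality must be an equality, so every ideal not containing $Z$ lies inside $Z+y+z$. Let $U=Q\setminus(Z+y+z)$. Applying this to the ideals generated by single elements of $U$, we see that all of $U$ lies above all of $Z$. Moreover,
\begin{equation}\label{eq:config}
\lambda(Z+z)\le a,\qquad b=\rho(Z)+1=\lambda(Z+y+z)-1,\qquad c\le\rho(Z+y).
\end{equation}
From now on we use only these two facts, and that $y$ and $z$ are distinct minimal elements of $Q\setminus Z$.

Let $x\mapsto\bar x$ reverse every coordinate of $Q$. The map $W\mapsto\{\bar x:x\notin W\}$ reverses the order of $J(Q)$, and it reflects the intervals $I(W)$ by $v\mapsto N+2-v$. So $CT_3(Q)$ is invariant under this reflection. The mirror image of $abc$ satisfies \eqref{eq:config} with $(\bar U,\bar y,\bar z,\bar Z)$ in place of $(Z,y,z,U)$. We may therefore assume that $|Z|\le|U|$. Also $Z\ne\emptyset$, since $Q$ has a least element.

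\textbf{Case 1:} $|Z|=1$.

Then $Z+y=A_i^2$ for some $i$, and \eqref{eq:config} gives $a=3$, $b=4$, and $c\le\rho(A_i^2)$. Take $j$ from \eqref{eq:star}. By \eqref{eq:axis}, the pair $(A_j^2,A_j^3)$ certifies $abc$.

\textbf{Case 2:} $|Z|\ge2$.

Let $w$ be the coordinatewise maximum of $Z$. It is an upper bound for $Z$ and a lower bound for $U$. So it is neither the least nor the greatest element of $Q$, and only $y$ and $z$ can be incomparable to it. It follows that there are $i\ne j$ with $w_i>1$ and $w_j<n_j$. For any such pair, the box $\{x:x_i<w_i,\ x_j>w_j\}$ lies in the antichain $\{y,z\}$, and so it is a single point. This forces
\begin{equation}\label{eq:box}
t=2,\qquad w_i=2,\qquad w_j=n_j-1.
\end{equation}
We may assume that $w=(2,n_2-1)$. Write $\langle p_1,p_2,\dots\rangle$ for the ideal with $p_h$ points in the row $x_2=h$.

Suppose first that $n_2=2$. Then $Z=\langle2\rangle$, $n_1\ge3$, $\{Z+y,Z+z\}=\{\langle3\rangle,\langle2,1\rangle\}$, and $b=6$. Counting ideals gives
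\begin{align*}
I(\langle3\rangle)&=[4,8],& I(\langle1,1\rangle)&=[3,n_1+3],\\
I(\langle2,1\rangle)&=[5,n_1+4],& I(\langle2,2\rangle)&=[6,2n_1+3].
\end{align*}
If $Z+y=\langle2,1\rangle$, then $a\ge4$ and $c\le n_1+4$, so $(\langle1,1\rangle,\langle2,1\rangle)$ certifies $abc$. If $Z+y=\langle3\rangle$, then $a=5$ and $c\le8$, so $(\langle2,1\rangle,\langle2,2\rangle)$ certifies it.

Now suppose that $n_2\ge3$. Then $Z\supseteq\langle2,1\rangle$, so $|U|\ge3$. There are only $2(n_1-1)$ points $x\ge w$, so $n_1\ge3$. Hence \eqref{eq:box} also applies with $(i,j)=(2,1)$, which gives $n_1=n_2=3$ and $\{y,z\}=\{(3,1),(1,3)\}$. As $|Z|+|U|=7$, we have $Z=\langle2,1\rangle$ and $b=9$. By symmetry, let $Z+y=\langle3,1\rangle$. We have $\lambda(Z+y)=\lambda(Z+z)=7\le a$ and $I(\langle3\rangle)=[4,12]$. So $(\langle3\rangle,\langle3,1\rangle)$ certifies $abc$.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:graphs} and~\ref{thm:hyper} settle the existence of a tent for all uniformities, numbers of colors, and path lengths. Two quantitative questions remain open.

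Theorem~\ref{thm:size} concerns paths of equal length. By monotonicity it also gives the order of the size Ramsey number when the lengths are within a constant factor of each other. We have not determined it for very unequal lengths.

In the online game, Theorem~\ref{thm:online} and the upper bound of~\cite{FPSS} place $r_o(n,\dots,n)$ between constant multiples of $n^t$ and $n^t\log n$. The logarithm is needed if Builder works from left to right. We do not know whether he can avoid it by returning to earlier vertices.

\end{document}
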